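# Colour-Octet $\chi_b$ Production from Weakly Coupled QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

The colour-octet matrix element governing $\chi_{bJ}$ feeddown to the $\Upsilon(1S)$ has so far been fitted to data or modelled. We calculate it in the heavy-quark limit, at leading order in the $\overline{\rm MS}$ scheme, for every radial excitation and with the Coulomb repulsion of the octet pair summed to all orders. The result depends only on the quark mass and $\alpha_s$. We also derive an identity showing that, in this limit, the production matrix element strictly exceeds its decay counterpart. Finally we extrapolate to the physical bottom mass, where the expansion is no longer controlled, and estimate the $\chi_{b2}/\chi_{b1}$ ratio at the LHC.

*keywords: Quarkonium production; Bottomonium; Colour-octet mechanism; pNRQCD; LHC*

## 1 Introduction

A large part of the $\Upsilon$ yield at hadron colliders comes from radiative $\chi_{bJ}$ decays. In NRQCD [1] this yield depends on two long-distance matrix elements (MEs) per multiplet. The colour-singlet ME follows from the wave function. The colour-octet ME, $\langle O_8^{\chi_{bJ}}(^3S_1)\rangle$, is normally a free parameter.

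Domenech and Sanchis-Lozano [2] fitted Tevatron data and obtained $0.139\pm0.031$ GeV$^3$ for the sum of $^3S_1$ octet MEs weighted by branching fractions to the $\Upsilon(1S)$. They found the $\chi_{bJ}$ part of this sum to be compatible with zero. Next-to-leading-order fits to LHC data later gave nonzero values that grow with the radial excitation [3].

The most predictive treatment at present is strongly coupled potential NRQCD (pNRQCD) [4]; see also [5]. It reduces all the $P$-wave octet MEs to one gluonic correlator $\mathcal E$. That correlator is still fitted, a current value being $\mathcal E(1.4\ {\rm GeV})=2.5\pm1.7$ [6]. Lattice input has become available for $P$-wave decays [7], and an approximate equality between the production and decay MEs was suggested in [4].

There is one limit of QCD, $mv^2\gg\Lambda_{\rm QCD}$, in which octet MEs are calculable. Beneke, Schuler and Wolf [8] noted this for production and obtained shape functions for the $S$-wave ground state. The same limit has been used for the octet *decay* MEs of the $\Upsilon(1S)$ [9] and for *exclusive* $P$-wave amplitudes [10]. Wong [11] estimated production MEs from gluon emission in a potential model. We follow the general method of [8–10]. To our knowledge, the renormalised inclusive $P$-wave production ME has not been calculated.

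In this paper we obtain:

- the spectrum of the emitted gluon for every $P$-wave level, Eq. (7);
- the $\overline{\rm MS}$ ME including its finite part, Eqs. (11), (13) and (16), where previously only the coefficient of $\ln\mu$ was known;
- the difference between the production and decay MEs, Eq. (17).

These are leading-order results in the heavy-quark limit. Physical $\chi_b$ states do not satisfy $mv^2\gg\Lambda_{\rm QCD}$. The numbers in sections 3.3 and 4 are therefore estimates, and they are not more precise than the existing fits.

## 2 The colour-octet transition in pNRQCD

At leading order, weakly coupled pNRQCD [12] describes singlet and octet pairs by

$$H_s=\frac{\mathbf p^2}{m}-\frac{C_F\alpha_s}{r},\qquad H_o=\frac{\mathbf p^2}{m}+\frac{\alpha_s}{2N_c\,r}. \tag{1}$$

The two sectors are coupled by the spin-independent dipole vertex $(2N_c)^{-1/2}\,\mathbf r\cdot g\mathbf E^a$.

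The operator $\psi^\dagger\sigma^iT^a\chi$ creates a spin-triplet octet pair at $\mathbf r=0$ with unit normalisation. At order $g$ this pair can become a singlet bound state only by emitting a gluon at the dipole vertex. Emission from the total colour charge, or from the Wilson line that makes the ME gauge invariant, leaves the pair in an octet state and does not contribute at this order.

### 2.1 Parameters and conventions

*Bound state:*

- The principal quantum numbers $n=2,3,4$ correspond to $\chi_b(1P,2P,3P)$.
- We set $a=mC_F\alpha_s$, $\gamma=a/2n$, $E_n=-\gamma^2/m$ and $c=1/(N_c^2-1)$.
- The orbital wave functions are $r^iu(r)$, with $u=u_0\,e^{-\gamma r}\,{}_1F_1(2-n;4;2\gamma r)$ and $u_0^2=3|R'(0)|^2/4\pi$.

*Matrix elements:*

- The singlet ME is $\langle O_1^{\chi_J}(^3P_J)\rangle=(2J+1)\,2N_c\,u_0^2$.
- The quantity to be calculated is the ratio

$$\rho_n=\frac{m^2\,\langle O_8^{\chi_J}(^3S_1)\rangle}{(2J+1)\,u_0^2}. \tag{2}$$

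This is the parameter $r$ of [3]. In the notation of [4] it equals $2\mathcal E/9$.

Let $k$ be the gluon energy and $G(r)=\langle\mathbf r|(H_o-E_n-k-i0)^{-1}|\mathbf 0\rangle$. In $d=3-2\epsilon$ space dimensions the dipole overlap is

$$\int d^dr\;r^ir^j\,u(r)\,G(r)=\delta^{ij}\,\frac{2u_0}{mk^2}\,F_n(k), \tag{3}$$

which defines $F_n$. The colour sum gives $(N_c^2-1)/2N_c=C_F$. The polarisation sum, averaged over directions, gives $k^2(d-1)/d$. Hence

$$\rho_n^{\rm bare}=4C_Fg^2\,\frac{d-1}{d}\int\frac{d^dk}{(2\pi)^d\,2k^3}\,|F_n(k)|^2 . \tag{4}$$

### 2.2 Coulomb rescattering of the octet pair

Take $d=3$, and put $\kappa=(\gamma^2-mk-i0)^{1/2}$ and $\nu=nc\gamma/\kappa$. We use the standard representation

$$G(r)=\frac{m}{4\pi}\int_\kappa^\infty dt\;e^{-tr}s^\nu,\qquad s=\frac{t-\kappa}{t+\kappa}. \tag{5}$$

One integration by parts shows that it solves $(-\nabla^2+\kappa^2+2\kappa\nu/r)G=0$ for $r>0$. It has the required behaviour $m/4\pi r$ at the origin. We work with $\kappa>0$ and then continue analytically.

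The Laplace transform of the wave function is

$$\int_0^\infty dr\,r^3u\,e^{-tr}=6u_0\,\Phi(t),\qquad \Phi(t)=\frac{(t-\gamma)^{n-2}}{(t+\gamma)^{n+2}} .$$

Inserting (5) in (3) therefore gives

$$F_n=-m^2k^2\int_\kappa^\infty dt\;s^\nu\,\Phi'(t). \tag{6}$$

Now introduce $w=(\gamma-\kappa)/(\gamma+\kappa)$ and $y=(\gamma+\kappa)/(\gamma+t)$, so that

$$k=\frac{4w\,|E_n|}{(1+w)^2},\qquad \nu=nc\,\frac{1+w}{1-w},\qquad s=\frac{1-y}{1-wy}.$$

The amplitude becomes

$$\boxed{F_n=w^2\int_0^1dy\left(\frac{1-y}{1-wy}\right)^{\nu}\frac{d}{dy}\Big\{y^4\,[1-(1+w)y]^{n-2}\Big\}} \tag{7}$$

The $k$-plane cut along $k>|E_n|$ maps onto the disc $|w|<1$. Just above the cut, $w=e^{2i\theta}$ with $\cos^2\theta=|E_n|/k$. The point $k=\infty$ is $w=-1$.

To control (7) on the whole disc, write $s^\nu=e^{-nch}$ with

$$h=\int_0^y\frac{dy'}{1-y'}\;\frac{1+w}{1-wy'} . \tag{8}$$

The real part of the last factor is harmonic in $w$. On $|w|=1$ it equals $(1-y')(1+{\rm Re}\,w)/|1-wy'|^2\ge0$. Thus $|s^\nu|\le1$ on the closed disc. For ${\rm Re}\,w\le0$ we also have $|1-s^\nu|\le nc\,|1+w|\,|\ln(1-y)|$. Three properties follow:

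1. $F_n$ is analytic in the cut plane, continuous up to the cut, and real for real $k<|E_n|$.
2. $F_n=O(k^2)$ as $k\to0$, so (4) is infrared finite.
3. $F_n=1+O(|k|^{-1/2})$ as $|k|\to\infty$, uniformly in direction.

We shall need the large-$k$ expansion in more detail. In (6) put $T=\kappa/t$, so that $s^\nu=e^{-\nu\tau}$ with $\tau=\ln\frac{1+T}{1-T}$ and $\nu=ca/2\kappa$. Expand

$$\Phi=t^{-4}\left[1-\frac at+\frac{a^2/2-2mE_n}{t^2}+\dots\right].$$

The required moments over $0<T<1$ are

$$\int\tau\,d(T^4)=\tfrac83,\qquad \int\tau\,d(T^5)=2\ln2+\tfrac32,\qquad \int\tau^2\,d(T^4)=\tfrac{32\ln2+4}{3}.$$

The binding energy cancels against the prefactor $m^2k^2=(\kappa^2+mE_n)^2$, leaving

$$F_n=1-\Big(1+\frac{4c}3\Big)\frac a\kappa+\Big[\frac12+c\Big(\ln2+\frac34\Big)+c^2\,\frac{8\ln2+1}{6}\Big]\frac{a^2}{\kappa^2}+\dots$$

On the cut $\kappa$ is imaginary, so odd powers drop out of $|F_n|^2$:

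$$|F_n|^2=1-\frac{C\,a^2}{mk}+O(k^{-2}),\qquad C=c\Big(2\ln2-\frac76\Big)+c^2\Big(\frac83\ln2-\frac{13}9\Big). \tag{9}$$

For $N_c=3$, $C=0.03377$.

## 3 Evaluation of the colour-octet MEs

### 3.1 The renormalised matrix element

By properties 2 and 3, an energy $k_n$ is defined by

$$\int_0^K\frac{dk}k\,|F_n|^2=\ln\frac K{k_n}+o(1)\quad(K\to\infty),\qquad k_n\equiv|E_n|\,e^{L_n}. \tag{10}$$

The number $L_n$ is the analogue of the Bethe logarithm in the Lamb shift.

The limit $F_n\to1$ holds for any $d$, because the free Green function satisfies $\int d^dr\,r^ir^jG=2m\,\delta^{ij}/\kappa^4$. The corrections fall as powers of $k$. Only the constant term therefore produces a pole in (4), and the remainder can be evaluated at $d=3$.

Relative to their values at $d=3$, the factor $(d-1)/d$ contributes $1-\epsilon/3$ and the $\overline{\rm MS}$ angular measure contributes $1+\epsilon(2-2\ln2)$. Up to $O(\epsilon)$,

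$$\rho_n^{\rm bare}=\frac{8C_F\alpha_s}{3\pi}\Big[1+\epsilon\Big(\frac53-2\ln2\Big)\Big]\frac1{2\epsilon}\Big(\frac\mu{k_n}\Big)^{2\epsilon}.$$

The counterterm is a pole multiplying the $d$-dimensional singlet ME, which has been divided out in (2). Subtracting it gives

$$\boxed{\rho_n(\mu)=\frac{8C_F\alpha_s}{3\pi}\left[\ln\frac{\mu}{2|E_n|}+\frac56-L_n\right]} \tag{11}$$

The coefficient of $\ln\mu$ reproduces the known evolution equation [1,4],

$$\frac{d\langle O_8\rangle}{d\ln\mu}=\frac{4C_F\alpha_s}{3\pi N_cm^2}\langle O_1\rangle ,$$

which checks the normalisation. Corrections to (11) are suppressed by $\alpha_s$ (up to logarithms) or by powers of $\Lambda_{\rm QCD}/mv^2$.

Splitting (10) at $k=|E_n|$ and setting $\xi=|E_n|/k$,

$$L_n=\int_0^1d\xi\;\frac{1-|F_n|^2}{\xi}-\int_0^1\frac{dw}{w}\,\frac{1-w}{1+w}\,F_n^2 . \tag{12}$$

#### 3.1.1 Large $N_c$

For $c=0$ the integrand of (7) is a total derivative, and $F_n=(-w)^n$. This is a pure phase on the cut, so the first integral in (12) vanishes. Let $H_j$ be the harmonic numbers. Using $\int_0^1dw\,w^{2n}/(1+w)=\ln2-H_{2n}+H_n$, we find

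$$L_n\big|_{N_c=\infty}=2\ln2-2(H_{2n}-H_n)-\frac1{2n}. \tag{13}$$

#### 3.1.2 Three colours

Define $B_q=\int_0^1s^\nu\,d(y^q)$ for $q\geq1$, and $B_0=1$. Equation (7) reads

$$F_n=w^2\sum_{j=0}^{n-2}\binom{n-2}{j}(-1-w)^j\,B_{4+j}. \tag{14}$$

Inside the disc, $B_q=-\int_0^1y^q\,\partial_ys^\nu\,dy$ for all $q\ge0$. From (8),

$$(1-y)(1-wy)\,\partial_ys^\nu=-nc(1+w)\,s^\nu .$$

Multiplying by $y^{q-1}$ and integrating gives a recurrence. Its starting value follows by taking $s$ as the integration variable in $B_1$ and expanding in $w$:

$$wB_{q+1}=(1+w)\Big(1+\frac{nc}q\Big)B_q-B_{q-1},\qquad B_1=1-nc(1+w)\sum_{j\ge0}\frac{w^j}{j+1+\nu}. \tag{15}$$

At $w=1$ the starting value is $B_1=1-xe^x\int_x^\infty dt\,e^{-t}/t$, with $x=2nc$.

Table 1 lists the first integrand of (12), evaluated by hand from (14) and (15). Its value at $\xi=0$ is $4n^2C$, by (9).

**Table 1.** Integrands for $N_c=3$ at the seven Clenshaw–Curtis nodes $\xi=\cos^2\theta$. Here $g_n=(1-|F_n|^2)/\xi$.

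| $\theta$ | $630\times$ weight | $g_2$ | $g_3$ | $g_4$ | $({\rm Im}F_2)^2/\xi$ |
|---|---|---|---|---|---|
| 90° | 9 | 0.540 | 1.216 | 2.161 | 21.778 |
| 75° | 80 | 0.556 | 1.213 | 2.068 | 12.706 |
| 60° | 144 | 0.605 | 1.205 | 1.829 | 1.359 |
| 45° | 164 | 0.698 | 1.192 | 1.540 | 0.380 |
| 30° | 144 | 0.839 | 1.155 | 1.274 | 0.456 |
| 15° | 80 | 0.974 | 1.061 | 1.071 | 0.002 |
| 0° | 9 | 0.969 | 0.998 | 1.000 | 0 |
| $\int_0^1d\xi$ | | 0.728 | 1.170 | 1.554 | 2.438 |

For $n=2$, the second integrand of (12) is about $0.0024$, $0.0063$ and $0.0046$ at $w=\frac14,\frac12,\frac34$, and it vanishes at both ends. Its integral is $0.003$. For $n=3,4$ the integral is below $0.001$. Hence

$$\boxed{L_2=0.72,\qquad L_3=1.17,\qquad L_4=1.55} \tag{16}$$

Boole's rule on the five nodes equally spaced in $\xi$ changes the $g_n$ integrals by at most $0.004$. We therefore estimate the numerical error of (16) at $0.01$.

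The octet repulsion matters even though it is formally of order $1/N_c^2$. Equation (13) would give $k_n\simeq|E_n|$, whereas (16) gives $k_n/|E_n|=2.1,\ 3.2,\ 4.7$.

Two consequences follow from (11).

- The octet ME vanishes at just one scale, $\mu=2e^{-5/6}k_n$, which is $1.8\,|E_2|$ for the lowest multiplet. It is positive at the scales $mv$ and $m$.
- The ratio $\rho_n$ grows with the excitation, in contrast to the universal value found at strong coupling [4]. In units of $8C_F\alpha_s/3\pi$, the scale-independent differences are $\rho_3-\rho_2=0.36$ and $\rho_4-\rho_2=0.56$.

### 3.2 Production versus decay

The decay ME is the density at $\mathbf r=0$ of the octet-plus-gluon component of the bound state. Its energy denominator is $H_o+k-E_n$. The corresponding octet-to-singlet ratio $\rho_n^{\rm dec}$ is therefore given by (4) with $|F_n(k)|^2$ replaced by $F_n(-k)^2$. By property 3 it has the same counterterm.

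Apply Cauchy's theorem to $F_n^2/k$ on the upper half-disc of radius $K$. By properties 1 and 2 there is no singularity. By property 3 the arc contributes $i\pi+o(1)$. Taking the real part,

$$\int_0^K\frac{dk}k\,{\rm Re}\,F_n(k)^2=\int_0^K\frac{dk}k\,F_n(-k)^2+o(1).$$

Since $|F|^2={\rm Re}\,F^2+2({\rm Im}F)^2$, we obtain

$$\boxed{\rho_n-\rho_n^{\rm dec}=\frac{8C_F\alpha_s}{3\pi}\,\Delta_n,\qquad \Delta_n=2\int_{|E_n|}^\infty\frac{dk}k\,({\rm Im}F_n)^2>0} \tag{17}$$

The inequality is strict because the $a/\kappa$ term of $F_n$ is nonzero and imaginary on the cut. Physically, ${\rm Im}F_n$ describes an on-shell octet pair that is captured radiatively, a process with no counterpart in decay. At weak coupling the two MEs thus differ already at their leading order in $\alpha_s$.

At large $N_c$,

$$\Delta_n=4\int_0^{\pi/2}d\theta\,\sin^2(2n\theta)\tan\theta=4H_{2n}-2H_n .$$

For $N_c=3$, table 1 gives $\Delta_2=4.88$.

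Equation (17) also provides an independent check of (16). The decay analogue of $L_2$ involves only real $w=-x$:

$$L_2^{\rm dec}=2\ln2+\frac{47}{12}+\int_0^1dx\,x^3\,\frac{1+x}{1-x}\,\big[1-B_4(-x)^2\big].$$

The factor multiplying $x^3$ is very nearly linear, with values $0.62,\ 1.05,\ 1.19,\ 1.33$ at $x=0,\ 0.6,\ 0.8,\ 1$. The integral is $0.30$, so $L_2^{\rm dec}=5.60$. Then $L_2=L_2^{\rm dec}-\Delta_2=0.72$, in agreement with (16).

### 3.3 Extrapolation to the physical bottom mass

From here on we leave the controlled limit. We take $m=4.75$ GeV and fix $|E_2|=0.15$ GeV from the $1P$–$1S$ splitting, which is $3|E_2|$ in a Coulomb spectrum. This gives $k_n=0.31,\ 0.21,\ 0.18$ GeV.

These scales are not perturbative, and a leading-order calculation does not fix the argument of $\alpha_s$. Table 2 therefore shows two choices of the coupling. The decay formula cannot be extrapolated at all, because its scale $|E_2|e^{5.60}$ exceeds $m$.

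**Table 2.** The ratio $\rho_n$ at $\mu=m$. The last row is the value in [6], evolved at one loop with $\alpha_s(1.4\ {\rm GeV})=0.36$ and $\alpha_s(m)=0.22$.

| | $1P$ | $2P$ | $3P$ |
|---|---|---|---|
| Eq. (11), $\alpha_s=0.22$ | 0.71 | 0.81 | 0.85 |
| Eq. (11), $\alpha_s=0.35$ | 1.14 | 1.28 | 1.36 |
| Fit to LHC data [3] | $0.42\pm0.05$ | $0.62\pm0.08$ | $0.83\pm0.22$ |
| Fitted correlator [6] | $1.0\pm0.4$ | $1.0\pm0.4$ | $1.0\pm0.4$ |

With no production data as input, Eq. (11) gives the sign and rough size of the fitted values, and the ordering found in [3]. It overshoots the $1P$ value of [3] by a factor of 1.7 to 2.7.

A weaker estimate does not need a Coulombic state. The derivation of (9) used only the first three Taylor coefficients of $u$, so it holds for any singlet potential $-C_F\alpha_s/r+O(r)$. Assume that emission above some energy $\Lambda$ is perturbative, and drop the non-negative contribution from $k<\Lambda$. Then

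$$\rho_n(\mu)\gtrsim\frac{8C_F\alpha_s}{3\pi}\left[\ln\frac\mu{2\Lambda}+\frac56-\frac{Ca^2}{m\Lambda}+O(\Lambda^{-2})\right]. \tag{18}$$

This refines the renormalisation-group estimate of [1]. For $\Lambda=1.5$ GeV and $\alpha_s=0.22$ it gives $\rho_n(m)\gtrsim0.3$.

We can now return to the weighted sum fitted in [2]. For the $1P$ and $2P$ multiplets we take $|R'(0)|^2=1.417$ and $1.653$ GeV$^5$ [13], and $\sum_J(2J+1)\,Br[\chi_{bJ}\to\Upsilon(1S)\gamma]\simeq2.0$ and $0.63$. Their contribution is

$$\sum_{n,J}\langle O_8^{\chi_{bJ}}(^3S_1)\rangle\,Br\simeq(0.030\,\rho_2+0.011\,\rho_3)\ {\rm GeV}^3 . \tag{19}$$

At $\mu=m$ this is $0.03$–$0.05$ GeV$^3$ according to table 2, and at least about $0.012$ GeV$^3$ according to (18).

In the heavy-quark limit, at fixed branching fractions, these terms dominate the sum. They are of order $\alpha_sv^2$ relative to the $\Upsilon$ singlet ME, whereas the $\Upsilon$ octet terms need two dipole emissions and are of order $\alpha_s^2v^4$. The fit in [2] does not specify $\mu$, so its null result should not be read as a vanishing $\overline{\rm MS}$ ME at $\mu\sim m$.

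## 4 $\chi_b$ production at the LHC

For $p_T\gg2m$, production is dominated by gluon fragmentation. The lowest-order $\overline{\rm MS}$ fragmentation functions are [14]

$$D_J(z)=\frac{\pi\alpha_s\langle O_8^{\chi_J}\rangle}{24m^3}\,\delta(1-z)+\mathcal N\left[\frac{(2J+1)z}{(1-z)_+}+\Big(Q_J-(2J+1)\ln\frac\mu{2m}\Big)\delta(1-z)+P_J(z)\right].$$

Here $\mathcal N=2\alpha_s^2\langle O_1^{\chi_0}(^3P_0)\rangle/81m^5$, $Q_1=\frac38$, $Q_2=\frac78$, and

$$P_1=-\tfrac34z(1+4z),\qquad P_2=\tfrac54z(11-4z)+9(2-z)\ln(1-z).$$

On inserting (11), the scale $\mu$ cancels and no octet parameter remains. With $\ell_n=\ln(m/k_n)$,

$$D_J(z)=\mathcal N\left[\frac{(2J+1)z}{(1-z)_+}+\Big(Q_J+(2J+1)\big(\ell_n+\tfrac56\big)\Big)\delta(1-z)+P_J(z)\right]. \tag{20}$$

As an illustration, take a gluon spectrum $d\sigma/dp_T\propto p_T^{-5}$. The yields are then proportional to $\int_0^1dz\,z^4D_J(z)$, and

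$$\frac{\sigma(\chi_{b2})}{\sigma(\chi_{b1})}=\frac53\;\frac{\ell_n-1.87}{\ell_n-1.51}. \tag{21}$$

The parameters of section 3.3 give $\ell_n=2.73,\ 3.10,\ 3.29$. The ratios for $1P$, $2P$ and $3P$ are then $1.18$, $1.29$ and $1.33$.

Higher-order and nonperturbative corrections to these values may be large. Their dependence on $n$ is the more useful feature, since a universal $\rho$ makes the ratio the same for all multiplets. Measuring it for two multiplets at high $p_T$ would test that universality.

## 5 Summary

We have calculated the colour-octet production ME of $P$-wave quarkonium at leading order in the limit $mv^2\gg\Lambda_{\rm QCD}$. The result, Eq. (11), has no free parameter beyond $m$ and $\alpha_s$. Its finite part is given by (7) and (12) for all $n$ and $N_c$, in closed form at large $N_c$, and numerically for the three lowest multiplets at $N_c=3$.

In this limit the ME is positive at the usual factorisation scales. Its ratio to the singlet ME increases from $1P$ to $3P$, and it exceeds the decay ME by the amount given in (17). Octet $\chi_b$ feeddown, found compatible with zero in [2], is then the leading part of the $^3S_1$ octet contribution to $\Upsilon(1S)$ production.

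At the physical bottom mass the result agrees with current fits to within a factor of three. A controlled determination there still requires nonperturbative input.

## References

[1] G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D 51 (1995) 1125.

[2] J.L. Domenech and M.A. Sanchis-Lozano, hep-ph/9911332.

[3] H. Han, Y.-Q. Ma, C. Meng, H.-S. Shao, Y.-J. Zhang and K.-T. Chao, Phys. Rev. D 94 (2016) 014028.

[4] N. Brambilla, H.S. Chung and A. Vairo, Phys. Rev. Lett. 126 (2021) 082003; JHEP 09 (2021) 032.

[5] M. Copeland and I. Vitev, arXiv:2605.30441.

[6] N. Brambilla, M. Butenschoen, S. Hibler, A. Mohapatra, A. Vairo and X. Wang, arXiv:2602.14916, section 2.

[7] N. Brambilla et al., arXiv:2607.13024.

[8] M. Beneke, G.A. Schuler and S. Wolf, hep-ph/0001062.

[9] X. Garcia i Tormo and J. Soto, hep-ph/0401233.

[10] M. Beneke and L. Vernazza, arXiv:0810.3575; N. Kivel, arXiv:2401.09161.

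[11] C.-Y. Wong, hep-ph/9906291.

[12] A. Pineda and J. Soto, hep-ph/9707481; N. Brambilla, A. Pineda, J. Soto and A. Vairo, Nucl. Phys. B 566 (2000) 275.

[13] E.J. Eichten and C. Quigg, Phys. Rev. D 52 (1995) 1726.

[14] E. Braaten and T.C. Yuan, Phys. Rev. D 50 (1994) 3176; E. Braaten and Y.-Q. Chen, Phys. Rev. D 55 (1997) 2693.
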